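\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Id}{\mathbf{I}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\abs}[1]{\left\vert {#1} \right\vert}
\newcommand{\norm}[1]{\left\Vert {#1} \right\Vert}
\newcommand{\ip}[2]{\langle {#1}, {#2} \rangle}

\begin{document}

\title[Gaussian Comparison for Random Frames]
{A Short Proof of the Gaussian Comparison Principle \\ for a Uniformly Random Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tropp proved that a nonnegative sublinear function of a uniformly random $n \times k$ matrix with orthonormal columns is dominated, in the increasing convex order, by $1 + k/(2n)$ times the same function of a normalized Gaussian matrix. We give a short, self-contained proof, which yields the smaller factor $\sqrt{1 + k/n}$. The constant comes from H\"older's inequality, applied to a single matrix entry.
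\end{abstract}

\maketitle

\section{Main Result}

A random subspace of $\mathbb{R}^n$ is usually studied through an orthonormal basis. For $1 \leq k \leq n$, write $\mathbb{M}^{n \times k}$ for the space of real $n \times k$ matrices. The orthonormal bases of $k$-dimensional subspaces form the \emph{Stiefel manifold}
$$
\mathbb{V}_k^n := \{ \mtx{Q} \in \mathbb{M}^{n \times k} : \mtx{Q}^* \mtx{Q} = \Id \}.
$$
The orthogonal group of $\mathbb{R}^n$ acts transitively on this set, so there is a unique invariant probability measure. A sample from this measure is a \emph{random $k$-frame}.

The entries of a random frame are dependent, and one would like to trade them for independent ones. We call a Gaussian matrix in $\mathbb{M}^{n \times k}$ \emph{standard} if its entries are independent ${\rm N}(0,1)$ variables, and \emph{normalized} if they are independent ${\rm N}(0,n^{-1})$ variables. A function is \emph{sublinear} if it is convex and positively homogeneous. Tropp~\cite[Thm.~1]{Tro12} showed that, for such functions, the trade costs a factor of at most $1 + k/(2n)$. We prove his theorem in a slightly stronger form.

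\begin{thm}[Sublinear Comparison Principle] \label{thm:main}
Let $\mtx{Q} \in \mathbb{V}_k^n$ be a random $k$-frame, let $\mtx{G} \in \mathbb{M}^{n \times k}$ be a normalized Gaussian matrix, and set $\rho = k/n$. If $\abs{\cdot} : \mathbb{M}^{n \times k} \to [0,\infty)$ is sublinear and $\Phi : \mathbb{R} \to \mathbb{R}$ is convex and nondecreasing, then
$$
\Expect \Phi( \abs{\mtx{Q}} )
	\leq \Expect \Phi\big( \sqrt{1+\rho} \, \abs{\mtx{G}} \big)
	\leq \Expect \Phi\big( (1+\rho/2) \abs{\mtx{G}} \big)
	\leq \Expect \Phi\big( 1.5 \abs{\mtx{G}} \big).
$$
\end{thm}

Expectations of convex functions are allowed to equal $+\infty$ throughout.

The proof in~\cite{Tro12} starts from Bartlett's theorem on the {\sf QR} decomposition of a Gaussian matrix, and it symmetrizes the triangular factor with a random permutation. Jensen's inequality then gives a comparison whose constant involves the means of $k$ different chi variables. Most of the work goes into this constant. It takes a lower bound for a ratio of gamma functions, which is quoted without proof, a midpoint-rule comparison with an integral, and the convexity of $\rho \mapsto \rho/(1-(1-\rho)^{3/2})$.

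One can apply Jensen's inequality to the polar factorization instead, and we do so. This idea is classical: for square matrices it goes back at least to Marcus and Pisier~\cite[Chap.~V]{MP81}. Ercan~\cite[Cor.~22.11]{Erc26} records the rectangular version and observes that it gives the optimal factor, namely the reciprocal of the expected average singular value of $\mtx{G}$. To reach Theorem~\ref{thm:main}, one must still bound that expectation for every $k$ and $n$. The same quantity appears in the work of Bandeira, Kennedy, and Singer~\cite{BKS16}, and Hutn\'ik~\cite{Hut26} has analyzed it by means of Laguerre expansions. The usual estimate by second and fourth moments is too weak when $k < 2\sqrt{n}$; see Section~\ref{sec:order}.

The contribution of this note is Lemma~\ref{lem:key}, which supplies the bound in a few lines. We apply H\"older's inequality to one diagonal entry of the positive polar factor \emph{before} taking expectations. The result depends only on a standard Gaussian vector in $\mathbb{R}^{n+k-1}$, and symmetry reduces its mean to the mean length of that vector. The argument needs no Bartlett decomposition, gamma function, eigenvalue density, or estimate for a sum. Section~\ref{sec:proof} contains the whole proof, including the classical ingredients.

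The comparison for series with matrix coefficients, stated in~\cite[Thm.~2]{Tro12} with the factor $1.5$, comes at no extra cost.

\begin{thm}[Noncommutative Comparison Principle] \label{thm:nc}
Take $k = n$, and let $\abs{\cdot}$ and $\Phi$ be as in Theorem~\ref{thm:main}. Let $\mtx{Q}_1, \dots, \mtx{Q}_J$ be independent copies of $\mtx{Q}$, and let $\mtx{G}_1, \dots, \mtx{G}_J$ be independent copies of $\mtx{G}$. For all fixed $\mtx{A}_1, \dots, \mtx{A}_J \in \mathbb{M}^{n \times n}$,
$$
\Expect \Phi\left( \abs{ \sum\nolimits_{j} \mtx{Q}_j \mtx{A}_j } \right)
	\leq \Expect \Phi\left( \sqrt{2} \, \abs{ \sum\nolimits_{j} \mtx{G}_j \mtx{A}_j } \right).
$$
\end{thm}

\section{Two Examples}

These examples illustrate the size of the constant. The proof does not depend on them. We write $\norm{\cdot}$ for the Euclidean norm of a vector and for the spectral norm of a matrix.

\subsection{How much room is left in the constant?}
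When $k = n = 1$, the frame is a random sign, while $\Expect \abs{G} = \sqrt{2/\pi}$ for the absolute value. A factor that is valid in all dimensions must therefore be at least $\sqrt{\pi/2} \approx 1.25$. Theorem~\ref{thm:main} provides $\sqrt{2} \approx 1.41$. For square matrices, Hutn\'ik~\cite[Thm.~1.1]{Hut26} proves, by a much longer argument, that the expected average singular value of $\mtx{G}$ increases with $n$. It follows that $\sqrt{\pi/2}$ is valid whenever $k = n$.

\subsection{The leading rows of a random frame}
Let $\mtx{Q}_{[j]}$ consist of the first $j$ rows of a random $k$-frame. A standard $j \times k$ Gaussian matrix has expected spectral norm at most $\sqrt{j} + \sqrt{k}$; see~\cite[Thm.~3.20]{LT91}. Theorem~\ref{thm:main} now gives
$$
\sqrt{n/j} \cdot \Expect \norm{ \mtx{Q}_{[j]} }
	\leq \sqrt{1 + k/n} \, \big( 1 + \sqrt{k/j} \big),
$$
a small improvement on the estimate in~\cite[Sec.~2.3]{Tro12}.

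\section{Proof of the Comparison Principle} \label{sec:proof}

Let $\mtx{\Gamma} \in \mathbb{M}^{n \times k}$ be a standard Gaussian matrix. It has rank $k$ almost surely, so we may write
$$
\mtx{\Gamma} = \mtx{Q}\mtx{W}
\quad\text{where}\quad
\mtx{W} := (\mtx{\Gamma}^* \mtx{\Gamma})^{1/2}
\quad\text{and}\quad
\mtx{Q} := \mtx{\Gamma}\mtx{W}^{-1} \in \mathbb{V}_k^n.
$$
Define $\mu := \Expect W_{11} \in (0,\infty)$. We begin with the classical coupling.

\begin{prop}[Polar Coupling] \label{prop:polar}
The matrix $\mtx{Q}$ is a random $k$-frame, and $\Expect[ \mtx{\Gamma} \mid \mtx{Q} ] = \mu \mtx{Q}$.
\end{prop}

\begin{proof}
Let $\mtx{U}$ be a Haar orthogonal $n \times n$ matrix, independent of $\mtx{\Gamma}$. The matrix $\mtx{U}\mtx{\Gamma}$ is standard Gaussian, so its polar factors $(\mtx{U}\mtx{Q}, \mtx{W})$ have the same joint law as $(\mtx{Q}, \mtx{W})$. Given $\mtx{\Gamma}$, the frame $\mtx{U}\mtx{Q}$ is uniform. Hence $\mtx{Q}$ is uniform and independent of $\mtx{W}$.

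For each fixed orthogonal $k \times k$ matrix $\mtx{V}$, the standard Gaussian matrix $\mtx{\Gamma}\mtx{V}$ has positive factor $\mtx{V}^* \mtx{W} \mtx{V}$. Thus $\Expect \mtx{W}$ commutes with every orthogonal matrix, which forces $\Expect \mtx{W} = \mu \Id$. Therefore $\Expect[ \mtx{\Gamma} \mid \mtx{Q} ] = \mtx{Q} \Expect \mtx{W} = \mu \mtx{Q}$.
\end{proof}

To estimate $\mu$, we use a familiar fact about vectors; see, for example,~\cite[Sec.~3]{CRPW12}.

\begin{prop}[Length of a Gaussian Vector] \label{prop:length}
A standard Gaussian vector $\vct{z} \in \mathbb{R}^N$ satisfies $\Expect \norm{\vct{z}} \geq N / \sqrt{N+1}$.
\end{prop}

\begin{proof}
The density of $\norm{\vct{z}}$ on $(0,\infty)$ is proportional to $r^{N-1} \mathrm{e}^{-r^2/2}$, so one integration by parts gives $\Expect \norm{\vct{z}}^3 = (N+1) \Expect \norm{\vct{z}}$. By the Cauchy--Schwarz inequality,
\[
N^2 = \big( \Expect \norm{\vct{z}}^2 \big)^2
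	\leq \Expect \norm{\vct{z}} \cdot \Expect \norm{\vct{z}}^3
	= (N+1) \big( \Expect \norm{\vct{z}} \big)^2. \qedhere
\]
\end{proof}

The next lemma is the main step. It uses Littlewood's device of bounding a first moment by the second and fourth. H\"older bounds for the diagonal entries of a matrix absolute value also appear in the study of graph energy~\cite{AFJ18}.

\begin{lemma}[Estimate for the Constant] \label{lem:key}
We have $\mu \geq n / \sqrt{n+k}$.
\end{lemma}

\begin{proof}
Let $\vct{g}_1, \dots, \vct{g}_k$ be the columns of $\mtx{\Gamma}$, and put $\vct{u} := \vct{g}_1 / \norm{\vct{g}_1}$. Append $k-1$ coordinates to $\vct{g}_1$ to form
$$
\vct{z} := \big( \vct{g}_1, \ip{\vct{u}}{\vct{g}_2}, \dots, \ip{\vct{u}}{\vct{g}_k} \big) \in \mathbb{R}^N,
\quad\text{where } N := n + k - 1.
$$
Given $\vct{g}_1$, the new coordinates are independent ${\rm N}(0,1)$ variables, so $\vct{z}$ is a standard Gaussian vector. Since $\mtx{W}^2$ is the Gram matrix of the columns,
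$$
(\mtx{W}^2)_{11} = \norm{\vct{g}_1}^2
\quad\text{and}\quad
(\mtx{W}^4)_{11} = \sum\nolimits_{j=1}^k \ip{\vct{g}_1}{\vct{g}_j}^2
	= \norm{\vct{g}_1}^2 \norm{\vct{z}}^2.
$$
Diagonalize $\mtx{W}$ to write $(\mtx{W}^m)_{11} = \sum_i p_i s_i^m$ for all $m$, with $p_i, s_i \geq 0$. H\"older's inequality, applied to $p_i s_i^2 = (p_i s_i)^{2/3} (p_i s_i^4)^{1/3}$, gives
\begin{equation} \label{eqn:holder}
W_{11} \geq \frac{ [(\mtx{W}^2)_{11}]^{3/2} }{ [(\mtx{W}^4)_{11}]^{1/2} }
	= \frac{ \norm{\vct{g}_1}^2 }{ \norm{\vct{z}} }
	= \frac{ z_1^2 + \dots + z_n^2 }{ \norm{\vct{z}} }.
\end{equation}
The $N$ variables $z_i^2 / \norm{\vct{z}}$ are identically distributed, and their sum is $\norm{\vct{z}}$. Take expectations in~\eqref{eqn:holder} and use Proposition~\ref{prop:length}:
\[
\mu \geq \frac{n}{N} \Expect \norm{\vct{z}}
	\geq \frac{n}{\sqrt{N+1}} = \frac{n}{\sqrt{n+k}}. \qedhere
\]
\end{proof}

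Both theorems now follow from Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mtx{G} = n^{-1/2} \mtx{\Gamma}$, and set $c := \sqrt{n}/\mu$. Proposition~\ref{prop:polar} says that $\mtx{Q} = \Expect[ c\,\mtx{G} \mid \mtx{Q} ]$. The function $\mtx{M} \mapsto \Phi(\abs{\mtx{M}})$ is convex, so the conditional Jensen inequality and homogeneity give
$$
\Expect \Phi( \abs{\mtx{Q}} ) \leq \Expect \Phi( c \abs{\mtx{G}} ).
$$
By Lemma~\ref{lem:key}, we have $c \leq \sqrt{1+\rho} \leq 1 + \rho/2 \leq 1.5$. Since $\abs{\mtx{G}} \geq 0$ and $\Phi$ is nondecreasing, all three inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let the pairs $(\mtx{Q}_j, \mtx{G}_j)$ be independent copies of the coupled pair $(\mtx{Q}, \mtx{G})$. Then $\sum_j \mtx{Q}_j \mtx{A}_j$ is the conditional expectation of $c \sum_j \mtx{G}_j \mtx{A}_j$ given $\mtx{Q}_1, \dots, \mtx{Q}_J$. Apply Jensen's inequality as before, and use $c \leq \sqrt{2}$.
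\end{proof}

\section{Complements}

\subsection{General convex functions}
Let $f : \mathbb{M}^{n \times k} \to \mathbb{R}$ be convex. Proposition~\ref{prop:polar} and Jensen's inequality give $\Expect f(\mtx{Q}) \leq \Expect f(\mu^{-1}\mtx{\Gamma})$. The map $t \mapsto \Expect f(t\mtx{\Gamma})$ is even and convex, hence nondecreasing on $[0,\infty)$. Consequently,
$$
\Expect f(\mtx{Q}) \leq \Expect f( \alpha^{-1} \mtx{\Gamma} )
\quad\text{whenever } 0 < \alpha \leq \mu.
$$
In particular, $\Expect f(\mtx{Q}) \leq \Expect f(\sqrt{1+\rho}\,\mtx{G})$. We also recover~\cite[Thm.~5]{Tro12}. The constant there is $\alpha = k^{-1} \Expect \trace \mtx{R}$, where $\mtx{\Gamma} = \mtx{Q}_0 \mtx{R}$ is the {\sf QR} decomposition. Since $\mtx{Q}_0^* \mtx{Q}$ is a contraction, $\trace \mtx{R} = \trace( \mtx{Q}_0^* \mtx{Q} \mtx{W} ) \leq \trace \mtx{W}$, and so $\alpha \leq \mu$.

\subsection{Why H\"older's inequality comes first} \label{sec:order}
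The customary fourth-moment argument takes expectations at the outset. From $\Expect (\mtx{W}^2)_{11} = n$ and $\Expect (\mtx{W}^4)_{11} = n(n+k+1)$, it obtains $\mu \geq n/\sqrt{n+k+1}$. The resulting factor $\sqrt{1 + \rho + 1/n}$ exceeds $1 + \rho/2$ exactly when $k < 2\sqrt{n}$. In the pointwise bound~\eqref{eqn:holder}, a common factor $\norm{\vct{g}_1}$ cancels before we average. This is the gain that lets one argument cover every $k$ and $n$.

\end{document}
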